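\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\A{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Gl{\operatorname{Gl}}
\def\Sl{\operatorname{Sl}}
\def\vol{\operatorname{vol}}

\begin{document}

\title{The volume of $\Sl_k\R/\Sl_k\Z$ via bounded convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this paper we give a short proof that $\Sl_k\R/\Sl_k\Z$, with Siegel's
measure, has volume $\zeta(2)\zeta(3)\cdots\zeta(k)/k$; see Corollary
\ref{main}. For $g\in\Sl_k\R$ we count the integer matrices $A$ for which $gA$
lies in a dilate of a fixed bounded cone of invertible matrices. Suitably
scaled, the count is a Riemann sum for the volume of the cone, and its integral
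over a fundamental domain counts Hermite normal forms. The scaled count turns
out to be bounded by a \emph{constant}, so we may pass to the limit under the
integral sign. The only tools are Hermite normal form, Riemann sums, and the
convergence theorems of Lebesgue integration. Finiteness of the volume is part
of the conclusion.

In section \ref{padic}, which is not needed for the volume formula, we deduce
that the Tamagawa number of $\Sl_{k,\Q}$ is $1$, a theorem of Weil
\cite[Theorem 3.3.1]{WeilAdeles}.

The formula goes back to Minkowski and to Siegel \cite{Siegel36,Siegel45}. The
plan of deriving it from the count of Hermite normal forms, which is attributed
to Eisenstein, is in \cite{Siegel36}; see also \cite{Siegel59} and \cite{MR}.
Our starting point is the paper of Gillet and Grayson \cite{GG}, who carry out
that plan by counting the lattice points in the cone over a particular
fundamental domain. Their cone is unbounded, and they show by example that
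lattice points can give the wrong volume for an unbounded region. They
therefore develop a reduction theory \cite[\S 3]{GG} to control the points far
from the origin, and they estimate the count with theorems on Dirichlet series.
Here Lemmas \ref{average} and \ref{bound} replace the reduction theory, the
count is estimated directly, and nothing about the shape or the boundary of the
fundamental domain is used.

The shortest earlier proofs known to us are the inductive ones of Siegel
\cite{Siegel45} and Weil \cite{Weil46}; see \cite{Garrett} for an exposition.
They integrate $\sum_{v\in\Z^k}f(gv)$ over a fundamental domain. To do so one
must factor the Haar measure along the stabilizer $\Sl_{k-1}\R\ltimes\R^{k-1}$
of a vector and match the normalizations in dimensions $k$ and $k-1$. One then
needs either Poisson summation or an integrable majorant for sums that are
unbounded in $g$. Summing over invertible matrices instead of vectors removes
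both difficulties: the stabilizers are trivial, and the sums are bounded. Only
one group and one measure on it occur, and there is no induction. The price is
the few lines of Lemma \ref{count}.

Several ingredients are borrowed. Integrating a Riemann sum over the space of
lattices and letting the mesh shrink is Siegel's idea \cite{Siegel45}. Lemma
\ref{average} is a standard unfolding. Its use to trade an unbounded
fundamental domain for a bounded set is Bhargava's averaging method
\cite{Bhargava}, \cite[Theorem 2.5]{BS}, which is usually followed by estimates
on Siegel sets. Lemma \ref{bound} is a matrix form of a fact going back to
Blichfeldt: if the points of a unimodular lattice in a convex body do not lie
in a hyperplane, their number is at most a constant times the volume of the
body. Our contribution is the observation that this bound alone justifies the
passage to the limit. We have not seen the proof arranged in this way, but we
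have not been able to compare it with the full texts of
\cite{Siegel36,Siegel59,MR}.

\section{Counting orbits}

Fix $k\ge1$, and let $G=\Sl_k\R$ and $\Gamma=\Sl_k\Z$. The group $\Gamma$ acts
freely by left multiplication on the matrices $A\in M_k\Z$ of positive
determinant. Let $N(x)$ be the number of orbits $\Gamma A$ with
$0<\det A\le x$.

\begin{lemma}\label{count}
$\lim_{x\to\infty}x^{-k}N(x)=\zeta(2)\zeta(3)\cdots\zeta(k)/k$.
\end{lemma}

For $k=1$ the product of zeta values is empty and equals $1$.

\begin{proof}
Each orbit contains exactly one matrix $H$ in Hermite normal form, meaning that
$H$ is upper triangular, $H_{jj}>0$, and $0\le H_{ij}<H_{jj}$ for $i<j$; see
\cite[Chapter II]{Newman}. There are $n_1^0n_2^1\cdots n_k^{k-1}$ such matrices
with diagonal $(n_1,\dots,n_k)$. For $y>0$ put
$P(y)=y^{-k}\sum_{1\le n\le y}n^{k-1}$. Summing over $n_k$ first gives
\[
 x^{-k}N(x)=\sum_{n_1,\dots,n_{k-1}\ge1}
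   n_1^{-k}\,n_2^{-(k-1)}\cdots n_{k-1}^{-2}\;
   P\Bigl(\frac{x}{n_1\cdots n_{k-1}}\Bigr).
\]
We have $0\le P(y)\le1$, and $P(y)\to\int_0^1t^{k-1}\,dt=1/k$ as $y\to\infty$.
The result follows by dominated convergence.
\end{proof}

\section{Volumes}

Write $\vol$ for Lebesgue measure on $M_k\R=\R^{k^2}$, and let $I=(0,1]$. Every
real matrix $A$ of positive determinant is uniquely a positive multiple of an
element of $G$, namely of $A^*=(\det A)^{-1/k}A$.

\begin{definition}
For a Borel set $E\subseteq G$, let $\mu(E)=\vol(I\cdot E)$, where
$I\cdot E=\{th\mid t\in I,\ h\in E\}$.
\end{definition}

This is the measure used in \cite{Siegel45} and \cite{GG}. Multiplication on
either side by an element of $G$ is a linear map of $M_k\R$ of determinant $1$,
so it preserves both $\vol$ and $\mu$.

Let $F\subseteq G$ be any Borel set whose translates $F\gamma$, for
$\gamma\in\Gamma$, partition $G$. By definition, $\mu(G/\Gamma)=\mu(F)$. Such
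sets exist because $\Gamma$ is discrete: cover $G$ by open sets
$U_1,U_2,\dots$, each meeting every coset $g\Gamma$ at most once, and take
$F=\bigcup_i\bigl(U_i\setminus\bigcup_{j<i}U_j\Gamma\bigr)$.

We will count lattice points in the cone over a compact set. From now on let
$E=\{h\in G\mid \|h\|^2\le 2k\}$, where $\|\cdot\|$ is the Euclidean norm on
$\R^{k^2}$, and let
\[
 C=I\cdot E=\{X\in M_k\R\mid 0<\det X\le1,\ \|X\|^{2k}\le(2k)^k(\det X)^2\}.
\]
The set $C$ is bounded and contains a neighborhood of half the identity matrix,
so $0<\mu(E)<\infty$. Its boundary lies in the zero sets of three nonzero
polynomials, and hence has measure zero.

\begin{definition}
For $T>0$ and $g\in G$, let
\[
 n_T(g)=T^{-k^2}\cdot\#\{A\in M_k\Z\mid gA\in T\cdot C\}.
\]
\end{definition}

The count is a countable sum of characteristic functions of Borel sets, so
$n_T$ is a Borel function on $G$.

\begin{lemma}\label{riemann}
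For each $g\in G$ we have $\lim_{T\to\infty}n_T(g)=\mu(E)$.
\end{lemma}

\begin{proof}
The number $n_T(g)$ is the Riemann sum, over the grid $T^{-1}M_k\Z$, of the
characteristic function of $g^{-1}C$. That set is bounded and its boundary has
measure zero, so the sums tend to $\vol(g^{-1}C)=\vol(C)=\mu(E)$.
\end{proof}

\section{Averaging}

In this section we integrate Lemma \ref{riemann} over $F$.

\begin{lemma}\label{average}
$\int_F n_T\,d\mu=\mu(E)\cdot T^{-k^2}N(T^k)$.
\end{lemma}

\begin{proof}
We have $gA\in T\cdot C$ if and only if $0<\det A\le T^k$ and $gA^*\in E$.
Letting $H$ run through representatives of the $N(T^k)$ orbits with
$0<\det H\le T^k$, and writing $A=\gamma H$, we get
\begin{align*}
 T^{k^2}\int_F n_T\,d\mu
 &=\sum_H\sum_{\gamma\in\Gamma}\mu\{g\in F\mid g\gamma H^*\in E\}\\
 &=\sum_H\sum_{\gamma\in\Gamma}\mu(F\gamma H^*\cap E)
   &&\text{[right invariance]}\\
 &=\sum_H\mu(E)
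   &&\text{[the sets $F\gamma H^*$ partition $G$].}\qedhere
\end{align*}
\end{proof}

The next lemma rests on the fact that $g$ cancels from the quotient
$(gB)^{-1}(gA)$.

\begin{lemma}\label{bound}
There is a constant $c$ such that $n_T(g)\le c$ for all $T>0$ and all $g\in G$.
\end{lemma}

\begin{proof}
Since $E$ is compact, the set $K=I\cdot E^{-1}E$ is bounded. Cover it by $c$
translates of the cube $[0,1)^{k^2}$.

Consider the finite set $S=\{A\in M_k\Z\mid gA\in T\cdot C\}$. We may assume it
is nonempty and choose $B\in S$ of largest determinant. For $A\in S$ write
$gA=ah$ and $gB=bh'$, with $h,h'\in E$ and $0<a\le b\le T$. Then
\[
 B^{-1}A=(gB)^{-1}(gA)=(a/b)\,(h')^{-1}h\in K.
\]
Thus $\#S\le\#(B^{-1}M_k\Z\cap K)$. The additive group $B^{-1}M_k\Z$ is a union
of $(\det B)^k\le T^{k^2}$ cosets of $M_k\Z$, and each coset has exactly one
point in each of the $c$ cubes. Hence $\#S\le c\,T^{k^2}$.
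\end{proof}

\begin{theorem}\label{limit}
$\mu(F)=\lim_{T\to\infty}T^{-k^2}N(T^k)$.
\end{theorem}

\begin{proof}
By Lemma \ref{count} the limit exists and is finite; call it $V$. Let
$T\to\infty$ through the integers. Then $n_T\to\mu(E)$ pointwise by Lemma
\ref{riemann}, and $\int_Fn_T\,d\mu\to\mu(E)V$ by Lemma \ref{average}. Fatou's
lemma gives $\mu(E)\mu(F)\le\mu(E)V$, so $\mu(F)$ is finite. The constant $c$
of Lemma \ref{bound} is therefore integrable over $F$, and dominated
convergence gives $\mu(E)\mu(F)=\mu(E)V$.
\end{proof}

\begin{corollary}\label{main}
$\mu(\Sl_k\R/\Sl_k\Z)=\zeta(2)\zeta(3)\cdots\zeta(k)/k$.
\end{corollary}

\begin{proof}
Take $x=T^k$ in Lemma \ref{count} and apply the theorem.
\end{proof}

We also recover \cite[Theorem 3.15]{GG}, now for every Borel fundamental
domain.

\begin{corollary}
$\vol(I\cdot F)=\lim_{T\to\infty}T^{-k^2}\cdot\#(T\cdot I\cdot F\cap M_k\Z)$.
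\end{corollary}

\begin{proof}
The set $T\cdot I\cdot F\cap M_k\Z$ consists of one matrix from each orbit
$A\Gamma$ with $A\in M_k\Z$ and $0<\det A\le T^k$. Transposition shows that
there are $N(T^k)$ such orbits, so Theorem \ref{limit} applies.
\end{proof}

\section{$p$-adic volumes}\label{padic}

In this section we pass from Corollary \ref{main} to the Tamagawa number. The
steps are standard (compare \cite[Chapter II]{WeilAdeles} and
\cite[\S 4]{GG}), and we include them for completeness. Assume $k\ge2$, the
group being trivial otherwise.

Let $dX$ be the exterior product of the forms $dx_{ij}$ on $M_k$, and let
$D_{ij}=\partial\det/\partial x_{ij}$. The equation $dX=d(\det)\wedge\omega$
determines a form $\omega$ of top degree on $\Sl_k$. On the open sets
$D_{ij}\ne0$, which cover $\Sl_k$, it is given by
\begin{equation}\label{gauge}
 \omega=\pm D_{ij}^{-1}\bigwedge_{(a,b)\ne(i,j)}dx_{ab}.
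\end{equation}
It is defined over $\Q$ and vanishes nowhere, and it is invariant under $\Sl_k$
because $dX$ and $\det$ are. Let $\omega_v$ be the measure it defines on
$\Sl_k(\Q_v)$ at the place $v$. The Tamagawa number $\tau(\Sl_{k,\Q})$ is the
volume of $\Sl_k(\A)/\Sl_k(\Q)$ for the product of these measures, where
$\A=\R\times\A_f$ is the ring of adeles of $\Q$.

\begin{lemma}\label{local}
We have $\omega_\infty=k\mu$, and
$\omega_p(\Sl_k(\Z_p))=\prod_{j=2}^k(1-p^{-j})$ for each prime $p$.
\end{lemma}

\begin{proof}
The derivative of $\det$ at $g\in G$ in the direction $g$ is $k$. Hence the map
$(t,g)\mapsto tg$ pulls $dX$ back to $k\,t^{k^2-1}\,dt\wedge\omega$.
Integrating over $t\in I$ gives $\mu=\omega_\infty/k$.

Given $\bar g\in\Sl_k(\F_p)$, choose $(i,j)$ with $D_{ij}(\bar g)\ne0$, and
lift the other $k^2-1$ entries of $\bar g$ arbitrarily to $\Z_p$. The equation
$\det X=1$ is linear in $x_{ij}$ with unit coefficient, so it has a unique
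solution, and that solution lifts $\bar g_{ij}$. By (\ref{gauge}), the set of
lifts of $\bar g$ to $\Sl_k(\Z_p)$ therefore has measure $p^{-(k^2-1)}$. The
number of choices of $\bar g$ is
\[
 \frac{1}{p-1}\prod_{i=0}^{k-1}(p^k-p^i)=p^{k^2-1}\prod_{j=2}^k(1-p^{-j}).
 \qedhere
\]
\end{proof}

Write $\widehat\Z=\prod_p\Z_p$.

\begin{lemma}\label{domain}
The set $F\times\Sl_k(\widehat\Z)$ meets each coset in $\Sl_k(\A)/\Sl_k(\Q)$
exactly once.
\end{lemma}

\begin{proof}
Let $x\in\Sl_k(\A_f)$. The group $\Q^k\cap x^{-1}\widehat\Z^k$ lies between
$m\Z^k$ and $m^{-1}\Z^k$ for some integer $m\ge1$, so it equals $q\Z^k$ for
some $q\in\Gl_k(\Q)$ with $\det q>0$. Since $\Q^k$ is dense in $\A_f^k$ and
$x^{-1}\widehat\Z^k$ is open and closed, taking closures gives
$x^{-1}\widehat\Z^k=q\widehat\Z^k$, that is, $xq\in\Gl_k(\widehat\Z)$. The
positive rational number $\det q$ is then a unit at every prime, so it is $1$.

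Thus every coset meets $G\times\Sl_k(\widehat\Z)$. The intersection is a single
coset of $\Sl_k(\Q)\cap\Sl_k(\widehat\Z)=\Gamma$, so exactly one of its points
has real component in $F$.
\end{proof}

\begin{theorem}
$\tau(\Sl_{k,\Q})=1$.
\end{theorem}

\begin{proof}
Lemmas \ref{local} and \ref{domain}, Corollary \ref{main}, and Euler's product
give
\[
 \tau(\Sl_{k,\Q})=k\,\mu(F)\prod_p\prod_{j=2}^k(1-p^{-j})
 =\prod_{j=2}^k\Bigl(\zeta(j)\prod_p(1-p^{-j})\Bigr)=1.\qedhere
\]
\end{proof}

\end{document}
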